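\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\unord}{\mathit{unord}}

\begin{document}

\title{Rank-Pairing Heaps by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The rank-pairing heap of Haeupler, Sen, and Tarjan has the amortized
efficiency of the Fibonacci heap. It comes in two types, which have been
analyzed with different potential functions. The analysis of type~1 is
intricate and needs a restriction on which trees are matched. We prove the
bounds for both types, and for both restrictions proposed for type~1, by one
short counting argument. Rank decreases are at most twice as numerous as
matches; few matches create what we call a good node; and, with few
exceptions, at least half of all matches do. We also show that the
restriction on type~1 cannot be dropped, which answers a question of the
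inventors.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{heap} holds a set of items with distinct real keys, which may only be
compared. We consider the following operations:
\begin{itemize}
\item \emph{make-heap} creates an empty heap.
\item \emph{insert}$(x,H)$ adds a new item $x$ to $H$.
\item \emph{find-min}$(H)$ reports the item of smallest key in $H$.
\item \emph{delete-min}$(H)$ removes that item.
\item \emph{meld}$(H_1,H_2)$ replaces two disjoint heaps by their union.
\item \emph{decrease-key}$(x,\Delta,H)$ lowers the key of the item $x$ of $H$
by $\Delta>0$.
\item \emph{delete}$(x,H)$ removes the item $x$ from $H$.
\end{itemize}
Time bounds hold in the \emph{amortized} sense~\cite{Tarjan} if every sequence
of operations that starts with no heaps takes time at most the sum of the
bounds of its operations. In a bound, $n$ is the current size of the heap
concerned, and $\bigO(\log n)$ means $\bigO(1)$ if $n<2$.

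Fibonacci heaps~\cite{FT} take $\bigO(\log n)$ amortized time for either kind
of deletion and $\bigO(1)$ for everything else. Haeupler, Sen, and
Tarjan~\cite{HST09,HST11} obtained the same bounds with the \emph{rank-pairing
heap}, or \emph{rp-heap}, in which a key decrease cuts a tree once and then
only adjusts ranks. Later structures with these bounds include a revised
Fibonacci heap~\cite{KTZ} and the hollow heap~\cite{HKTZ}. These have short
analyses, but they are different data structures.

For rp-heaps the only analyses we know are those of the inventors. The
abstract of their journal paper~\cite{HST11} concedes that the analysis is not
simple, and Iacono and Yagnatinsky~\cite{IY} describe it as involved for both
types. In~\cite{HST09} there are three potential functions: one for type~2,
and one for each of two restricted versions of type~1. Each must pay for
matches and rank decreases at once, so it must be followed through the changes
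of rank and color that occur when a deletion takes a tree apart. For type~1
this takes five cases, a scheme that passes charges down a path, and a further
argument for the second restriction.

Our goal is a single proof without this bookkeeping. The main point is that
the two costs can be separated. The number of rank decreases is at most twice
the number $M$ of matches, whatever matches are done, so only $M$ needs a
bound. We count the matches that create \emph{good} nodes. In type~2 these
are all the matches. In type~1 the others number at most $M/2$ plus an
affordable term, and we solve for $M$. All we need to know about taking a
tree apart is that a path contains at most two good nodes of each rank.

Several ingredients are due to Haeupler, Sen, and Tarjan. Our good nodes of
type~1 are the green and yellow non-roots of~\cite{HST09}, our red roots are
theirs, and our new roots are essentially their fresh ones. The idea that a
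key decrease spoils few good nodes is also theirs. As we recall it, the
journal version~\cite{HST11} builds its potentials on the sum of rank
differences, which we use in Lemma~\ref{lem:ranks}. Bounding matches by
sorting them into kinds is familiar from work on pairing heaps~\cite{ST,TX}.
What we add is the separation of the two costs and the halving argument, which
together replace the three potentials. The proof assumes no earlier result.

Section~\ref{sec:heaps} describes rp-heaps and states the theorem, and
Section~\ref{sec:count} proves it. Section~\ref{sec:free}, which the proof
does not use, shows that type~1 needs some restriction on its matches.
Section~\ref{sec:remarks} lists open problems.

\section{Rank-Pairing Heaps}\label{sec:heaps}

A \emph{half tree} is a binary tree of items. Each non-root $u$, called an
\emph{inner node}, has an \emph{ordered child} $\ord(u)$ and an
\emph{unordered child} $\unord(u)$. The root has only an ordered child. Any
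child may be \emph{missing}. Every item has a smaller key than all items in
the subtree of its ordered child. The \emph{list} of an item is the path that
starts at its ordered child and continues through unordered children.

Each node $u$ has a rank $r(u)$. A missing node has rank $-1$. The rank of a
root, and of its half tree, exceeds that of its child by one; it is not
stored. In a heap of \emph{type} $t\in\{1,2\}$, an inner node whose children
have ranks $a$ and $b$ has rank
\[
f(a,b)=\begin{cases}\max\{a,b\}+1&\text{if }|a-b|<t,\\
\max\{a,b\}&\text{otherwise.}\end{cases}
\]
These are the rank rules of~\cite{HST09}. Ranks never increase along a
downward path. The function $f$ is non-decreasing in each argument, and
$f(a-1,b-1)=f(a,b)-1$. Hence
\begin{equation}\label{eq:lip}
0\le f(a,b)-f(a-\delta,b)\le\delta\qquad\text{for every integer }\delta\ge0.
\end{equation}

\begin{lemma}\label{lem:size}
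A half tree of rank $k$ has at least $\phi^k$ items, where
$\phi=(1+\sqrt5)/2$.
\end{lemma}

\begin{proof}
Let $s(u)$ be one plus the number of items in the subtree of a missing or
inner node $u$. We show by induction that $s(u)\ge\phi^{r(u)+1}$; the lemma is
the case in which $u$ is the child of the root. If $u$ is missing, both sides
are 1. Otherwise $s(u)$ is the sum of the values of $s$ at the two children.
If a child has rank $r(u)$, we are done. If not, one has rank $r(u)-1$ and the
other has rank at least $r(u)-2$, so
$s(u)\ge\phi^{r(u)}+\phi^{r(u)-1}=\phi^{r(u)+1}$. \qed
\end{proof}

Thus the items in a heap of size $n$ have at most
$\ell=1+\lfloor\log_\phi n\rfloor$ possible ranks.

An rp-heap is a set of half trees, kept as a circular list of roots with a
pointer to the root of minimum key. An insertion adds a one-item half tree,
and a meld joins two circular lists. These operations, make-heap, and find-min
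take $\bigO(1)$ time in the worst case.

A \emph{match} combines two half trees of equal rank $k$. The root of larger
key, the \emph{loser}, becomes the ordered child of the other root, the
\emph{winner}. The former child of the winner becomes the unordered child of
the loser. The loser is now an inner node of rank $k$ with two children of
rank $k-1$.

A \emph{minimum deletion} removes the root of minimum key and makes each item
on its list a root, which keeps its ordered subtree. This is the
\emph{disassembly}. Next comes a \emph{pass}: roots of equal rank are paired
until at most one of each rank is unpaired, and each pair is matched. Further
matches are allowed but not required. Finally the new minimum is found. If
there are $m$ matches, the disassembly left at most $2m+\ell$ roots, so with
one bucket per rank the deletion takes $\bigO(m+\ell)$ time.

A \emph{key decrease} at $x$ changes the key and updates the minimum pointer.
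If $x$ is an inner node, it becomes a root, keeping its ordered subtree, and
$\unord(x)$ takes its place. Then, beginning at the former parent of $x$ and
moving upward, we recompute ranks using $f$. We stop on reaching the root or a
node whose rank does not change. By~(\ref{eq:lip}) no recomputed rank
increases. The time is $\bigO(1)$, plus $\bigO(1)$ for each stored rank that
is lowered. An arbitrary deletion is a key decrease to $-\infty$ followed by a
minimum deletion, and we count it as these two operations.

It remains to state the restriction for type~1. A node is \emph{tied} if it is
missing or is an inner node whose children have equal rank. A root is
\emph{red} if its child is not tied. A root produced by a disassembly is
\emph{new} until it takes part in a match or the deletion ends. All other
roots are \emph{old}.

\begin{itemize}
\item[(R)] In each minimum deletion, at most one match per rank is between a
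new red root and an old root that is not red.
\end{itemize}

The two methods of~\cite{HST09} begin the pass by pairing preferred roots with
each other, leaving at most one per rank. One method prefers the red roots and
the other prefers the new roots. Both satisfy (R), since a new red root is
preferred and an old root that is not red is not.

\begin{theorem}\label{thm:main}
In a type-2 rp-heap, and in a type-1 rp-heap that satisfies {\rm(R)},
delete-min and delete take $\bigO(\log n)$ amortized time, and all other
operations take $\bigO(1)$ amortized time.
\end{theorem}

\section{Counting Rank Decreases and Matches}\label{sec:count}

Fix a sequence of $N$ operations that starts with no heaps. Let it contain $I$
insertions and $K$ key decreases and do $M$ matches. Let $\Lambda$ be the sum
of $\ell$ over its minimum deletions. We must show that the total time is
$\bigO(N+\Lambda)$.

\begin{lemma}\label{lem:ranks}
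The key decreases lower a stored rank at most $2M$ times in all.
\end{lemma}

\begin{proof}
Let $W$ be the sum, over all inner nodes $u$, of
\[
w(u)=\bigl(r(u)-r(\ord(u))\bigr)+\bigl(r(u)-r(\unord(u))\bigr).
\]
Initially $W=0$, and between operations every term is non-negative. A match
adds a term equal to 2. A disassembly only removes terms. Replacing $x$ by
$y=\unord(x)$ removes $w(x)$, which is at least $r(x)-r(y)$, and adds
$r(x)-r(y)$ to at most one term, that of the parent. So only matches increase
$W$. Lowering $r(u)$ by $\delta\ge1$ subtracts $2\delta$ from $w(u)$ and adds
$\delta$ to at most one other term, so it reduces $W$ by at least 1. \qed
\end{proof}

The total time is therefore $\bigO(N+\Lambda+M)$. To bound $M$, call an inner
node \emph{good}
\begin{itemize}
\item in type 2, if it is tied;
\item in type 1, if the ranks of its children differ by at most one and each
child of maximum rank is tied.
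\end{itemize}
Whether an inner node is good depends only on the ranks of its children and
grandchildren. In both types, a good node $u$ has no child of rank below
$r(u)-1$ and no grandchild of rank $r(u)$.

\begin{lemma}\label{lem:spoil}
In a key decrease, at most three nodes cease to be good.
\end{lemma}

\begin{proof}
Let the key decrease be at an inner node $x=u_0$, and let $u_1,\dots,u_s$ be
the ancestors it visits, so that it stops at $u_s$. Only these nodes and the
parent of $u_s$ can be affected. Let $\delta_0=r(x)-r(\unord(x))$, taken
before the operation. For $0<i<s$, let $\delta_i\ge1$ be the drop in the rank
of $u_i$. By~(\ref{eq:lip}), $\delta_0\ge\delta_1\ge\dots\ge\delta_{s-1}$. If
$u_i$ was good then $\delta_i\le1$, because its child off the path (for $i=0$,
its unordered child) has rank at least the old $r(u_i)$ minus one.

Let $u_j$ be the first of $u_0,\dots,u_{s-1}$ that was good, if there is one,
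and suppose that $u_i$ was also good, with $j<i<s$. Then
$\delta_{i-1}=\delta_i=1$: a drop of one at a child lowered the rank of $u_i$.
In type~2 this is impossible, since $f(a-1,a)=f(a,a)$. In type~1 the children
cannot have had ranks $a+1$ and $a$, since $f(a,a)=f(a+1,a-1)=f(a+1,a)$. So
they had equal rank and were both tied. The child off the path is still tied,
and its rank now exceeds that of its sibling by one. Thus $u_i$ is still good.

Only $u_j$, $u_s$, and the parent of $u_s$ remain. \qed
\end{proof}

Call a match \emph{good} if its loser is good just after the match.

\begin{lemma}\label{lem:good}
There are at most $I+3K+2\Lambda$ good matches.
\end{lemma}

\begin{proof}
Each good match adds a good node, and at most $I$ nodes are good at the end.
Key decreases destroy at most $3K$ good nodes. Otherwise a node ceases to be
good only by becoming a root in a disassembly, since matches and disassemblies
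do not alter the subtree of any node that stays inner. The nodes that become
roots in a disassembly form a downward path. On this path a good node is one
of the last two of its rank, since it has no grandchild of that rank. Hence
the path has at most $2\ell$ good nodes. \qed
\end{proof}

The loser of a match is tied. In type~2 every match is therefore good, and
$M\le I+3K+2\Lambda$. Type~1 needs one more count.

\begin{lemma}\label{lem:half}
In type 1, if {\rm(R)} holds, at most $M/2+2K+2\Lambda$ matches are not good.
\end{lemma}

\begin{proof}
If neither root in a match is red, the loser gets two tied children of equal
rank, and the match is good. A match that involves a red root is of at least
one of the following kinds.

\emph{Both roots are new.} Each new root was an inner node, and an item
becomes an inner node only by losing a match. So at most $M$ new roots are
ever produced, and there are at most $M/2$ such matches.

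\emph{One root is new and red, and the other is old and not red.} By (R) there
are at most $\Lambda$ such matches.

\emph{Some root is old and red.} Neither item is a red root after the match,
so it suffices to count the times an item becomes an old red root. Insertions
and matches produce none. A key decrease at $x$ produces at most two, namely
$x$ and the root of its former half tree. The end of a minimum deletion
produces at most $\ell$, from the unmatched new roots. So there are at most
$2K+\Lambda$ such matches. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
In type~1, Lemmas~\ref{lem:good} and~\ref{lem:half} give
$M\le M/2+I+5K+4\Lambda$, that is, $M\le2I+10K+8\Lambda$. So
$M=\bigO(N+\Lambda)$ in both types. By Lemma~\ref{lem:ranks} the total time is
$\bigO(N+\Lambda)$, and each minimum deletion contributes $\bigO(\log n)$ to
$\Lambda$. \qed

\section{Unrestricted Matches?}\label{sec:free}

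We used (R) only in Lemma~\ref{lem:half}. Haeupler, Sen, and
Tarjan~\cite{HST09} ask whether type~1 can do without a restriction. It
cannot.

\begin{theorem}\label{thm:free}
For every $k\ge1$ there is a sequence of operations on type-1 rp-heaps, with a
choice of pairs in each pass, such that $M\ge k(N+\Lambda)/6$.
\end{theorem}

\begin{proof}
We describe half trees by the lists of their items. A match puts the loser at
the front of the winner's list, and a key decrease removes an item from the
list containing it. To \emph{detach} an item is to decrease its key by a tiny
amount, chosen so that all such decreases total less than $1/3$.

Let $A\circ B$ be the half tree obtained by putting the root of $B$ at the
front of the list of the root of $A$. Its rank is $f$ applied to the ranks of
$A$ and $B$. Let $T(0,j)$ be a single item, and for $i,j\ge1$ define the
shapes
\[
T(i,0)=T(i-1,0)\circ T(i-1,0),\qquad T(i,j)=T(i,j-1)\circ T(i-1,j).
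\]
By induction $T(i,j)$ has rank $i$ and at most $(j+2)^i$ items. Deleting the
root of $T(i,j)$ releases $T(i-1,1),\dots,T(i-1,j)$, together with half trees
containing $2^i-1$ other items. We give the root of each copy of $T(i,j)$ that
we use a key close to $-i$.

Let $C(0,j)$ be a single item $x_j$ with key close to 1, and let
$C(i+1,j)=T(i,j)\circ C(i,j)$. Then $C(i,j)$ has rank $i$, and matching it
with $T(i,j)$ gives $C(i+1,j)$. By induction on $i$, detaching $x_j$ from
$C(i+1,j)$ leaves $T(i,j+1)$. We can cause a pass at any time by inserting and
deleting a dummy item. Hence, using melds and induction on $j$, we can build
any $T(i,j)$ in a heap of its own; $T(i,0)$ is built by matches alone.

Choose $L$ large. Build a heap consisting of $T(k,1),\dots,T(k,L)$, of
$T(1,L),\dots,T(k-1,L)$, and of the single items $x_1,\dots,x_{L-1}$. We give
a round of operations that reproduces this heap. In each pass we prescribe
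some pairs. The remaining half trees are \emph{idle}, and are paired among
themselves in any maximal way. Such matches only put roots of idle trees on
the lists of other such roots, so we continue to regard idle trees as
separate. Deleting the root of one releases its subtrees as usual. Detaching
the roots of all of them undoes these matches; call this a \emph{reset}.

\begin{enumerate}
\item For $i=1,\dots,k$, delete the root of $T(i,L)$. In the resulting pass,
match the released $T(i-1,j)$ with $C(i-1,j)$ for each $j$ with $1\le j<L$. If
$i>1$, keep the released $T(i-1,L)$ in place of the copy just destroyed. All
other items released from $T(i,L)$ are \emph{waste}.
\item Reset. Cause a pass that matches $T(k,j)$ with $C(k,j)$ for each $j$
with $1\le j<L$. Detach every $x_j$, which leaves $T(k,2),\dots,T(k,L)$.
\item With all trees idle, delete the waste items from the top down. There are
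fewer than $2^{k+1}$ of them. Meld in a newly built $T(k,1)$, and reset.
\end{enumerate}

A round does at least $(k+1)(L-1)$ matches. It detaches $L-1$ items in the
first reset, $L-1$ after the pass in Step~2, and $2(L-1)$ in the second reset.
The number of all its other operations is bounded by a function of $k$. For
fixed $k$ the heap size is polynomial in $L$, so a round adds
$4L+\bigO(\log L)$ to $N+\Lambda$. For $L$ large enough it therefore adds at
most $5L$ to $N+\Lambda$ and at least $kL$ to $M$. Enough rounds make the cost
of the initial construction negligible. \qed
\end{proof}

Step~1 matches many new red roots with old roots that are not red, which is
just what (R) forbids.

\section{Remarks}\label{sec:remarks}

We have not tried to minimize constants. In type~2, goodness depends only on
the ranks of children, and a good node is the last of its rank on any path, so
the proofs above give $M\le I+2K+\Lambda$. In type~1 the proof is unchanged,
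apart from constants, if (R) allows $\bigO(\log n)$ exceptional matches per
deletion, regardless of their ranks.

Some questions remain. The pairs in Theorem~\ref{thm:free} are chosen by an
adversary; is there also a bad sequence when the pass simply processes the old
roots first? What is the exact amortized cost of a key decrease in type~1 when
the pairs are arbitrary? Can a similar count handle a version in which each
key decrease recomputes only a bounded number of ranks, as proposed
in~\cite{HST09}?

\end{document}
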